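\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\del}{\partial}

\begin{document}

\title{\bf The maximal temperature of gravitational reheating\\ in holographic gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A holographic theory in $d$ spatial dimensions, deformed at a scale $\Lambda$ by an
operator of dimension $\Delta$, is reheated by the end of a de Sitter stage with
Hubble constant $H\gg\Lambda$. Buchel obtained a lower bound on the maximal reheating
temperature and conjectured that it is saturated. We compute the temperature itself, to
leading order in $\Lambda/H$, for an arbitrary exit from inflation. For
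$\frac{d+1}{2}<\Delta<\frac{d+3}{2}$ we show that the sudden exit is optimal and find
the maximal temperature in closed form. For $\Delta\ge\frac{d+3}{2}$ the temperature
grows without bound with the exit rate. The conjecture holds if and only if
$\Delta=1+\frac d2$. In $\cN=2^*$ gauge theory we find the leading reheating energy at any
rank and coupling. The cascading gauge theory reheats to
$T\propto H(\ln\frac H\Lambda)^{-1/4}$, parametrically above the earlier estimate
$H(\ln\frac H\Lambda)^{-11/12}$.
\end{abstract}

\section{Introduction and summary}\label{intro}

Holography \cite{Maldacena} makes it possible to follow a strongly coupled quantum
field theory through a period of cosmological expansion. Consider a relevant deformation
of a conformal theory in a flat Friedmann--Lema\^itre--Robertson--Walker Universe,
\begin{equation}
\mathcal L=\mathcal L_{CFT}+\Lambda^{d+1-\Delta}\,\cO_\Delta\,,\qquad
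ds_{d+1}^2=-dt^2+a(t)^2\,d\boldsymbol x^2\,,
\label{model}
\end{equation}
with $d\ge2$ and $\frac{d+1}{2}<\Delta<d+1$. During a long de Sitter stage with Hubble
constant $H$ the theory approaches a dynamical fixed point (DFP), a state of constant
entropy density $s_{ent}$ \cite{BK}. When the expansion stops, this state thermalizes.
The result is a Hot Big Bang at some temperature $T_{HBB}$, with no coupling to an
inflaton \cite{B1}.

Buchel \cite{B2} estimated this temperature from the second law. Let $T_{DFP}$ be the
temperature at which the equilibrium entropy density equals $s_{ent}$. A rapid exit does
not dilute the entropy, so the highest attainable reheating temperature obeys
\begin{equation}
T_{max}\ \ge\ T_{DFP}\,.
\label{bound}
\end{equation}
We use the notation
\begin{equation}
\nu=\Delta-\frac{d+1}{2}\,,\qquad \beta=d+1-\Delta\,,\qquad
p=\Big(\frac\Lambda H\Big)^{\beta}\,,\qquad C=\frac{2^{1-2\nu}}{d\,\Gamma(\nu)^2}\,.
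\label{notation}
\end{equation}
The main result of \cite{B2}, eqs.~(1.14) and (1.15) there, is that for $p\ll1$
\begin{equation}
\Big(\frac{4\pi T_{DFP}}{d+1}\Big)^{d+1}
=\frac{\pi C\,\Gamma(1+\frac d2)^2}{(d+1)\,\Gamma(\beta)^2}\ \Lambda^{2\beta}H^{2\nu}\,.
\label{tdfp}
\end{equation}
It was conjectured in \cite{B2} that \eqref{bound} becomes an equality as $p\to0$. The
evidence came from the model $(d,\Delta)=(2,2)$, which to our knowledge is the only one
for which $T_{HBB}$ has been computed \cite{B1}.

Here we determine $T_{HBB}$ for all $d$ and $\Delta$. By an \emph{exit} we mean a smooth
non-increasing Hubble parameter $\cH(t)=d\ln a/dt$ that equals $H$ for $t\le t_s$ and
vanishes for $t\ge t_e$. Monotonicity of $\cH$ is the null energy condition for the matter
that drives the expansion. Profiles with exponential tails are included as limits; an
example is the profile of \cite{B1,B2},
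\begin{equation}
\cH(t)=\frac{H}{1+e^{2\gamma t}}\,.
\label{profile}
\end{equation}
We set $a=1$ after the exit. A dot denotes the derivative with respect to the conformal time
$\tau=\int dt/a$, and $\widehat g(\omega)=\int d\tau\,e^{-i\omega\tau}g(\tau)$.

Our results are the following.
\begin{itemize}
\item For any fixed exit, as $p\to0$,
\begin{equation}
\begin{split}
&\Big(\frac{4\pi T_{HBB}}{d+1}\Big)^{d+1}=C\,W\,\Big[1+O\big(p^{\frac{4\nu}{d+1}}\big)\Big]\,,\\
&W\equiv\int_0^\infty d\omega\ \omega^{2\nu-1}\,\big|\widehat{\dot J}(\omega)\big|^2\,,
\qquad J\equiv(a\Lambda)^\beta\,.
\end{split}
\label{master}
\end{equation}

\item For $\Delta<\frac{d+3}{2}$ the supremum of $W$ over all exits is finite and is
reached in the sudden limit. It gives
\begin{equation}
\Big(\frac{T_{max}}{T_{DFP}}\Big)^{d+1}
=\frac{\Gamma(\Delta)\,\Gamma(d+2-\Delta)}{\Gamma(1+\frac d2)^2\ \sin\pi\nu}\,.
\label{ratio}
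\end{equation}
This ratio equals $1$ at $\Delta=1+\frac d2$ and exceeds $1$ otherwise. The model
$(2,2)$ lies on this special line.

\item For $\Delta\ge\frac{d+3}{2}$ there is no maximal temperature. For the exit
\eqref{profile} with $\gamma\gg H$ and $\Delta>\frac{d+3}2$,
\begin{equation}
\Big(\frac{4\pi T_{HBB}}{d+1}\Big)^{d+1}\simeq
C\,\beta^2\,\Gamma(2\nu)\,\zeta(2\nu-1)\ \Lambda^{2\beta}H^2\,
\Big(\frac\gamma\pi\Big)^{2\Delta-d-3}\,.
\label{fast}
\end{equation}
At $\Delta=\frac{d+3}{2}$ the growth is logarithmic, see \eqref{logW}. The leading growth
as $\gamma\to\infty$ does not require $H\gg\Lambda$. Together with \eqref{ratio}, this shows that
the conjecture of \cite{B2} is true for $\Delta=1+\frac d2$ and false for every other
$\Delta$.

\item In $SU(N)$ $\cN=2^*$ gauge theory with hypermultiplet mass $m\ll H\ll\gamma$, the
exit \eqref{profile} leaves the energy density
\begin{equation}
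\cE\simeq\frac{N^2-1}{8\pi^2}\,m^2H^2\,\Big[\ln\frac{\gamma}{\pi H}+\gamma_E-\frac14\Big]
\label{n2energy}
\end{equation}
at any $N$ and any 't Hooft coupling. Here $\gamma_E$ is Euler's constant.

\item In the cascading gauge theory with strong coupling scale $\Lambda$, any fixed exit
gives, to leading order in $1/\ln\frac H\Lambda$,
\begin{equation}
(\pi T_{HBB})^4=\frac{1}{6\ln\frac H\Lambda}\int_0^\infty d\omega\ \omega^3\,
\big|\widehat{a\cH}(\omega)\big|^2\,.
\label{kt}
\end{equation}
Thus $T_{HBB}/H\propto(\ln\frac H\Lambda)^{-1/4}$. The lower bound in \cite{B2} has the
exponent $-\frac{11}{12}$.
\end{itemize}

Like \eqref{tdfp}, eqs.~\eqref{master} and \eqref{kt} are leading terms of perturbative
expansions in classical gravity. As in \cite{B1,B2}, we assume that the theory enters the
exit in its DFP and ends in homogeneous thermal equilibrium. The optimization of $W$
involves no further approximation.

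Several ingredients come from earlier work. The energy injected by a weak or fast quench in
flat space has been studied in holography \cite{BM,BMN} and in conformal perturbation theory
\cite{DGM,BeM,DS}. In particular, it is known to be a spectral integral of the type
\eqref{master} \cite{DS}. Our treatment of the horizon extends the weak-field collapse of
Bhattacharyya and Minwalla \cite{BM} to a massive scalar with a de Sitter past. The causality
argument for fast exits is that of \cite{BMN}. That a sudden exit releases the energy of the
DFP, and is the most efficient member of the family \eqref{profile}, was found numerically for
the $(2,2)$ model in \cite{B1}. At weak coupling, sensitivity to the exit rate goes back to
Ford \cite{Ford}, and production through a running coupling to Dolgov \cite{Dolgov}; see
\cite{KL} for a review and \cite{CKT} for a recent application.

Section \ref{general} contains the derivations of \eqref{master}--\eqref{fast}. Section
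\ref{n2} treats $\cN=2^*$ gauge theory and section \ref{cascade} the cascading gauge theory.

We do not determine the optimal exit at finite $\Lambda/H$. It would also be interesting to
replace the final Minkowski stage by a decelerating one, where entropy production continues
after thermalization.

\section{Near-conformal reheating in ${\rm QFT}_{d+1}$}\label{general}

The dual of \eqref{model} used in \cite{B2} is
\begin{equation}
S=\frac1{2\kappa^2}\int d^{d+2}x\sqrt{-g}\,\Big[R+d(d+1)-\frac12(\nabla\phi)^2-U\Big]\,,
\qquad U=-\frac12\beta\Delta\,\phi^2\,.
\label{action}
\end{equation}
For $T\gg\Lambda$ its equilibrium states are black branes with
\begin{equation}
\cE=\frac{d}{2\kappa^2}\,r_h^{d+1}\,,\qquad s_{eq}=\frac{2\pi}{\kappa^2}\,r_h^d\,,\qquad
r_h=\frac{4\pi T}{d+1}\,,
\label{eos}
\end{equation}
up to relative corrections $O((\Lambda/T)^{2\beta})$.

\subsection{Holographic dynamics and the mass function}

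Homogeneous and isotropic states have the metric
$2dt\,(d\bar r-\bar A\,dt)+\Sigma^2d\boldsymbol x^2$. We fix the residual shift of $\bar r$
so that, as $\bar r\to\infty$,
$\Sigma=a\bar r+o(1)$, $\bar A=\frac12\bar r^2-\cH\bar r+\cdots$ and
$\phi=(\Lambda/\bar r)^\beta+\cdots$, up to the backreaction of the scalar. The substitution
$d\tau=dt/a$, $r=a\bar r$, $A=a^2\bar A+a\cH r$ gives
\begin{equation}
ds^2=2d\tau\,(dr-A\,d\tau)+\Sigma^2d\boldsymbol x^2\,,\qquad
\Sigma\simeq r\,,\quad A\simeq\frac{r^2}{2}\,,\quad\phi\simeq\frac{J(\tau)}{r^\beta}\,.
\label{metric}
\end{equation}
The problem is therefore equivalent to one in Minkowski space with the source
$J=(a\Lambda)^\beta$. The two frames coincide after the exit. Note that
\begin{equation}
\frac{d}{d\tau}\,\frac1a=-\cH\,,\qquad \dot J=\beta\Lambda^\beta a^{\beta+1}\cH\ \ge\ 0\,.
\label{jdot}
\end{equation}
Since $\dot J$ is a product of two bounded monotonic functions, every exit satisfies
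\begin{equation}
\dot J\le\beta\Lambda^\beta H\,,\qquad\int d\tau\,\dot J=\Lambda^\beta\,,\qquad
\int d\tau\,|\ddot J|\le2\beta\Lambda^\beta H\,.
\label{apriori}
\end{equation}

With $'=\del_r$ and $d_+=\del_\tau+A\del_r$, the equations of motion that we need are \cite{B2}
\begin{equation}
\begin{split}
&(\Sigma^{d-1}d_+\Sigma)'=\Sigma^d\Big(\frac{d+1}{2}-\frac{U}{2d}\Big)\,,\qquad
\Sigma''=-\frac{\Sigma}{2d}\,\phi'^2\,,\\
&d_+^2\Sigma-A'd_+\Sigma=-\frac{\Sigma}{2d}\,(d_+\phi)^2\,,\qquad
(d_+\phi)'+\frac{d}{2\Sigma}\big(\Sigma'd_+\phi+\phi'd_+\Sigma\big)=\frac12\,\del_\phi U\,.
\end{split}
\label{eom}
\end{equation}
Introduce the Misner--Sharp mass function
$\cM=\Sigma^{d+1}-2\Sigma^{d-1}\Sigma'd_+\Sigma$, which equals $r_h^{d+1}$ on the AdS black
brane. The first three equations in \eqref{eom}, together with
$d_+(\Sigma')=(d_+\Sigma)'-A'\Sigma'$, give
\begin{equation}
\cM'=\frac{\Sigma^d}{d}\Big[U\Sigma'+\phi'^2\,d_+\Sigma\Big]\,,\qquad
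d_+\cM=\frac{\Sigma^d}{d}\Big[U\,d_+\Sigma+(d_+\phi)^2\,\Sigma'\Big]\,.
\label{dM}
\end{equation}

\subsection{Reheating temperature for an arbitrary exit}\label{energy}

Perturbation theory in $p$ fails near the horizon and at late times, so it cannot describe
thermalization. It does, however, determine the energy. The energy is exactly conserved for
$\tau\ge\tau_e$, so it is fixed by the solution in the causal past of the boundary at
$\tau_e$. To leading order this is the region $\tau+2/r\le\tau_e$. For $\tau\le\tau_s$ the
solution is the DFP, in which $\phi$ depends only on $aH/r$, and this variable is bounded in
the region. The remaining part of the region is a finite triangle in the $(\tau,1/r)$ plane.
Hence $\phi=O(p)$ uniformly there, and the final energy has a regular expansion in $p^2$. We
compute its first term.

Write $\phi=r^{-\beta}\chi$. On the background $\Sigma=r$, $A=r^2/2$, the retarded
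solution with source $e^{\sigma\tau}$, ${\rm Re}\,\sigma\ge0$, is
\begin{equation}
\chi=e^{\sigma\tau}\,\frac{2^{1-\nu}}{\Gamma(\nu)}\,y^\nu e^{y}K_\nu(y)\,,\qquad
\dot\chi+r^2\chi'=\sigma e^{\sigma\tau}\,\frac{2^{1-\nu}}{\Gamma(\nu)}\,y^\nu e^{y}K_{\nu-1}(y)\,,
\qquad y=\frac\sigma r\,.
\label{mode}
\end{equation}
In the de Sitter stage $1/a=H(\tau_*-\tau)$ for a constant $\tau_*>\tau_s$, and
\begin{equation}
J=\frac{p}{\Gamma(\beta)}\int_0^\infty d\sigma\ \sigma^{\beta-1}e^{\sigma(\tau-\tau_*)}\,.
\label{laplace}
\end{equation}
The corresponding superposition of \eqref{mode} gives a $\phi$ that depends only on $aH/r$ and
is smooth for $0<r<\infty$. These properties define the linearized DFP of \cite{B2}, so the
retarded solution has the required initial state.

Next define
\begin{equation}
\mu=\cM+\frac{\beta}{2d}\,r^{d+1}\phi^2\,.
\end{equation}
At order $p^2$ we may evaluate the right-hand sides of \eqref{dM} on the AdS background. Using
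$\dot\cM=d_+\cM-A\cM'$ and $2\beta+2\nu=d+1$, we find
\begin{equation}
\mu'=\frac{r^{2\nu+1}}{2d}\,\chi'^2\,,\qquad
\dot\mu=\frac{r^{2\nu-1}}{d}\,\dot\chi\,\big(\dot\chi+r^2\chi'\big)\,.
\label{dmu}
\end{equation}
After the exit all derivatives of $J$ vanish, so $\chi=\Lambda^\beta+O(r^{-2\nu})$ near the
boundary. By \eqref{dmu}, the limit $\mu_f=\lim_{r\to\infty}\mu$ then exists and is independent
of $\tau$. This conserved quantity is the energy density, $\cE=d\,\mu_f/(2\kappa^2)$. The term
added to $\cM$ is the usual $\phi^2$ counterterm \cite{Skenderis}.

Since $\mu_f$ is a time-independent coefficient of the perturbative series, we may evaluate it
on the perturbative solution as $\tau\to\infty$. In that limit
$\chi-\Lambda^\beta=O((r\tau)^{-2\nu})$, and the first equation in \eqref{dmu} shows that
$\mu\to\mu_f$ at any fixed $r$. In the DFP, $\mu$ is $a^{d+1}$ times a function of $r/a$ which
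grows more slowly than $(r/a)^{d+1}$, so $\mu\to0$ as $\tau\to-\infty$ at fixed $r$. Therefore
$\mu_f=\int d\tau\,\dot\mu$. Parseval's identity and \eqref{mode} with $\sigma=i\omega$ give
\begin{equation}
\mu_f=\frac{r^{2\nu-1}}{d}\,\frac{2^{2-2\nu}}{\Gamma(\nu)^2}\int_0^\infty\frac{d\omega}{\pi}\,
\big|\widehat{\dot J}\big|^2\,\Big(\frac\omega r\Big)^{2\nu}\,
{\rm Re}\Big[K_\nu\Big(\frac{i\omega}{r}\Big)K_{\nu-1}\Big(-\frac{i\omega}{r}\Big)\Big]\,.
\end{equation}
The Bessel Wronskian implies ${\rm Re}\,[K_\nu(ix)K_{\nu-1}(-ix)]=\pi/(2x)$. The dependence on
$r$ cancels, as it must, and
\begin{equation}
\mu_f=C\,W\,.
\label{muf}
\end{equation}
This holds for all $\nu>0$, including integer values.

Equating $\mu_f$ with $r_h^{d+1}$ gives \eqref{master}. In particular
$T_{HBB}\sim p^{2/(d+1)}H\gg\Lambda$, which justifies the use of \eqref{eos}. The correction to
\eqref{eos} is of relative order $(\Lambda/T_{HBB})^{2\beta}\sim p^{4\nu/(d+1)}$. It dominates
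the relative $O(p^2)$ correction to the energy and is the error quoted in \eqref{master}.

\subsection{Entropy production and $T_{DFP}$}\label{entropy}

We now compute the entropy during the exit. This checks \eqref{muf} and identifies what the
bound \eqref{bound} leaves out. Define the causal fractional derivative by
$\del^\alpha e^{\sigma\tau}=\sigma^\alpha e^{\sigma\tau}$. By \eqref{laplace}, in de Sitter space
\begin{equation}
\del^\alpha J=\frac{\Gamma(\beta+\alpha)}{\Gamma(\beta)}\ \Lambda^\beta H^\alpha a^{\beta+\alpha}\,.
\label{fracds}
\end{equation}
Since $\widehat{\del^\alpha J}=(i\omega)^{\alpha-1}\widehat{\dot J}$, Parseval's identity gives two
representations of $W$:
\begin{equation}
W=\pi\int d\tau\,\big(\del^{\nu+\frac12}J\big)^2\,,\qquad
W\sin\pi\nu=\pi\int d\tau\,\dot J\,\del^{2\nu}J\,.
\label{parseval}
\end{equation}

For $r\ll aH$ the large-$y$ limit of \eqref{mode} gives
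\begin{equation}
\phi\simeq\sqrt{\pi d\,C}\ r^{-d/2}\ \del^{\nu-\frac12}J\,.
\label{shell}
\end{equation}
Backreaction becomes important at $r\sim\epsilon H$, where $\epsilon=p^{2/(d+1)}$. In that
region, in units $H=1$,
\[
\phi^2=O(\epsilon)\,,\qquad \Sigma=r\,(1+O(\epsilon))\,,\qquad A,\ d_+\Sigma=O(\epsilon^2)\,,
\qquad \del_\tau=O(1)\,.
\]
Up to relative corrections $O(\epsilon)$ we thus have $d_+\phi=\dot\phi$, and the scalar
equation in \eqref{eom} reduces to $(r^{d/2}\dot\phi)'=0$. So \eqref{shell} remains valid
there. To the same accuracy \eqref{dM} reduces to $\dot\cM=r^d\dot\phi^2/d$. The apparent
horizon is located at $d_+\Sigma=0$, where $\Sigma^{d+1}=\cM$. Its area gives the comoving
entropy density
\begin{equation}
a^d s(\tau)=\frac{2\pi}{\kappa^2}
\left[\pi C\int_{-\infty}^{\tau}d\tau_1\,\big(\del^{\nu+\frac12}J\big)^2\right]^{\frac{d}{d+1}}\,,
\label{sformula}
\end{equation}
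to leading order in $p$ at fixed $H\tau$.

In the de Sitter stage, \eqref{fracds} with $\beta+\nu+\frac12=1+\frac d2$ and
$d\tau=da/(Ha^2)$ turns \eqref{sformula} into \eqref{tdfp}. As $\tau\to\infty$, the first
identity in \eqref{parseval} turns it into the equilibrium entropy at the temperature
\eqref{master}. The difference is
\begin{equation}
\Big(\frac{4\pi}{d+1}\Big)^{d+1}\Big[T_{HBB}^{d+1}-(a_sT_{DFP})^{d+1}\Big]
=\pi C\int_{\tau_s}^\infty d\tau\,\big(\del^{\nu+\frac12}J\big)^2\,,
\label{deficit}
\end{equation}
where $a_s=a(\tau_s)$. The bound \eqref{bound} amounts to dropping the right-hand side. At
$\nu=\frac12$ the integrand is $\dot J^2$, and a sudden exit produces no entropy. A derivative of
non-integer order, in contrast, remembers the de Sitter stage, and entropy production continues
after the expansion has stopped.

\subsection{The maximal temperature for $\Delta<\frac{d+3}{2}$}\label{maximal}

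Let $0<\nu<1$ and define
\begin{equation}
W_{max}=\frac{\pi}{\sin\pi\nu}\,\frac{\beta\,\Gamma(\beta+2\nu)}{2(\beta+\nu)\,\Gamma(\beta)}\
\Lambda^{2\beta}H^{2\nu}\,,\qquad
\eta=\int_0^1\Big(\frac{\cH}{H}\Big)^{2\nu}d\big(a^{2\beta+2\nu}\big)<1\,.
\label{wmax}
\end{equation}
We prove that every exit satisfies
\begin{equation}
\begin{cases}
\ \eta\le W/W_{max}\le1\,, & 0<\nu<\frac12\,,\\
\ W/W_{max}=\eta\,, & \nu=\frac12\,,\\
\ W/W_{max}\le\eta\,, & \frac12<\nu<1\,,
\end{cases}
\label{ineq}
\end{equation}
and that $W\to W_{max}$ as the duration of the exit tends to zero. The proof works for any
$\beta>0$.

Fix $\tau$. We compare the past history with de Sitter histories of Hubble constant $k$ that
reach the same scale factor at time $\tau$:
\[
J_k(\tau-u)=\Lambda^\beta\Big(\frac{1}{a(\tau)}+k\,u\Big)^{-\beta}\,,\qquad u\ge0\,.
\]
At all earlier times the Hubble parameter lies between $\cH=\cH(\tau)$ and $H$. Integrating the
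first equation in \eqref{jdot}, we obtain
\begin{equation}
J_H(\tau-u)\ \le\ J(\tau-u)\ \le\ J_{\cH}(\tau-u)\,.
\label{compare}
\end{equation}
All three functions agree at $u=0$, and $J$ and $J_\cH$ also have the same derivative there.
Now use Marchaud's formulas, which can be verified on $e^{\sigma\tau}$:
\begin{equation}
\del^\alpha J(\tau)=\frac1{\Gamma(-\alpha)}\int_0^\infty\frac{du}{u^{1+\alpha}}\times
\begin{cases}
J(\tau-u)-J(\tau)\,, & 0<\alpha<1\,,\\
J(\tau-u)-J(\tau)+u\,\dot J(\tau)\,, & 1<\alpha<2\,.
\end{cases}
\end{equation}
The factor $\Gamma(-\alpha)$ is negative in the first range and positive in the second. Hence
\eqref{compare} implies, at time $\tau$,
\begin{equation}
\del^{2\nu}J_\cH\le\del^{2\nu}J\le\del^{2\nu}J_H\quad\big(\nu<\tfrac12\big)\,,\qquad\quad
\del^{2\nu}J\le\del^{2\nu}J_\cH\quad\big(\nu>\tfrac12\big)\,,
\end{equation}
while $\del^{2\nu}J=\del^{2\nu}J_\cH$ for $\nu=\frac12$. Here $\del^{2\nu}J_k$ is given by
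\eqref{fracds} with $H$ replaced by $k$. Multiply these relations by
$\dot J\,d\tau=\beta\Lambda^\beta a^{\beta-1}da\ge0$ and integrate. The second identity in
\eqref{parseval} then gives \eqref{ineq}.

Now let $\delta=\tau_e-\tau_s\to0$, so that $a_s\to1$ and $\eta\to1$. For $\nu\le\frac12$,
\eqref{ineq} already shows that $W\to W_{max}$. For $\nu>\frac12$, the times $\tau<\tau_s$
contribute exactly $a_s^{2\beta+2\nu}W_{max}$ to $W$ in the second identity in
\eqref{parseval}. For the remaining times we use
\[
\del^{2\nu}J(\tau)=\frac{1}{\Gamma(2-2\nu)}\int_0^\infty du\ u^{1-2\nu}\,\ddot J(\tau-u)\,.
\]
The kernel is decreasing, so \eqref{apriori} gives
\begin{equation}
\left|\int_{\tau_s}^{\tau_e}d\tau\,\dot J\,\del^{2\nu}J\right|\le
\frac{2\,(\beta\Lambda^\beta H)^2}{\Gamma(3-2\nu)}\ \delta^{2-2\nu}\ \longrightarrow\ 0\,.
\end{equation}
Thus $\sup W=W_{max}$ for all $0<\nu<1$, and
\begin{equation}
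\frac{T_{max}}{\Lambda}=\frac{d+1}{4\pi}
\left[\frac{2^{1-2\nu}\,\beta\,\Gamma(1-\nu)\,\Gamma(\Delta)}
{d(d+1)\,\Gamma(\nu)\,\Gamma(\beta)}\right]^{\frac1{d+1}}
\Big(\frac H\Lambda\Big)^{\frac{2\Delta-d-1}{d+1}}\,.
\label{tmax}
\end{equation}

Comparison with \eqref{tdfp} gives \eqref{ratio}. Since $\ln\Gamma$ is strictly convex,
$\Gamma(\Delta)\Gamma(d+2-\Delta)\ge\Gamma(1+\frac d2)^2$. Also $\sin\pi\nu\le1$. Both
inequalities are strict unless $\Delta=1+\frac d2$, where both are equalities. This settles the
conjecture for $\nu<1$.

We record two special cases.
\begin{itemize}
\item For $d=3$ and $\Delta=\frac94$ or $\Delta=\frac{11}{4}$, we have
$(T_{max}/T_{DFP})^4=\frac{35}{24}$.
\item For $\Delta=1+\frac d2$ and the exit \eqref{profile}, $\cH/H=1-a^{2\gamma/H}$, and
\eqref{ineq} gives
\begin{equation}
T_{HBB}=T_{DFP}\,\Big(1+\frac{(d+1)H}{2\gamma}\Big)^{-\frac1{d+1}}
\end{equation}
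at any exit rate. For $d=2$ the energy density is thus below its sudden-exit value by
$\Lambda^2H/[2\kappa^2(3+2\gamma/H)]$. This agrees with eq.~(33) of \cite{B1}, which was
obtained there for fast exits and compared with simulations.
\end{itemize}

\subsection{Fast exits for $\Delta\ge\frac{d+3}{2}$}\label{fastexit}

Let $\cH=H\,h(\gamma t)$ with a fixed shape $h(x)$, write $h_1=dh/dx$, and set $\tau=0$ at $t=0$.
In terms of $g=\widehat{\ddot J}/(\beta\Lambda^\beta H)$,
\begin{equation}
W=\beta^2\Lambda^{2\beta}H^2\int_0^\infty d\omega\ \omega^{2\nu-3}\,|g(\omega)|^2\,,
\label{wg}
\end{equation}
and $|g|\le\min\{2,\,\omega/(\beta H)\}$ by \eqref{apriori}. Differentiating \eqref{jdot},
\[
\frac{\ddot J}{\beta\Lambda^\beta H}
=a^{\beta+2}\Big[\gamma\,h_1(\gamma t)+(\beta+1)H\,h(\gamma t)^2\Big]
\equiv\gamma\,h_1(\gamma\tau)+Q(\tau)\,.
\]
During the exit $a=1+O(H/\gamma)$, so $\int d\tau\,|\del_\tau^nQ|=O(H\gamma^{n-1})$ for every
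$n\ge1$. Integration by parts gives
\begin{equation}
g(\omega)=\widehat{h_1}(\omega/\gamma)+O\big(H\gamma^{n-1}\omega^{-n}\big)\,.
\label{ghigh}
\end{equation}

For $\nu>1$ put $\omega=\gamma k$. By \eqref{ghigh}, the bound $|g|\le2$ and dominated convergence,
\begin{equation}
W=\beta^2\Lambda^{2\beta}H^2\gamma^{2\nu-2}
\left[\int_0^\infty dk\ k^{2\nu-3}\,|\widehat{h_1}(k)|^2+o(1)\right]
\qquad\text{as }\ \frac\gamma H\to\infty\,.
\label{powerW}
\end{equation}
For the profile \eqref{profile}, $|\widehat{h_1}(k)|=\frac{\pi k}{2}/\sinh\frac{\pi k}{2}$.
Expanding $\sinh^{-2}x=4\sum_{n\ge1}ne^{-2nx}$, we find that the integral equals
$\pi^{2-2\nu}\Gamma(2\nu)\zeta(2\nu-1)$. This proves \eqref{fast}.

For $\nu=1$ we split \eqref{wg} at $\omega_c=\sqrt{\gamma H}$. Above $\omega_c$, \eqref{ghigh}
with $n=1$ allows us to replace $g$ by $\widehat{h_1}$ with an error $O(H/\omega_c)$. For
\eqref{profile} the integral is elementary and equals $\ln\frac{\gamma}{\pi\omega_c}+1+o(1)$.

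Below $\omega_c$ we compare with the sudden exit, labeled by the subscript $\infty$. Since
$\int d\tau\,|\dot J-\dot J_\infty|=O(\Lambda^\beta H/\gamma)$, we have
$g=g_\infty+O(\omega/\gamma)$, and replacing $g$ by $g_\infty$ causes an error
$O(\omega_c/\gamma)$. As $|g_\infty|=1+O(H/\omega)$ at large $\omega$, this part equals
$\ln\frac{\omega_c}{H}+c+o(1)$. The constant $c$ is the finite part of a Mellin transform,
\[
H^{2z}\int_0^\infty d\omega\ \omega^{-1-2z}\,|g_\infty|^2=\frac1{2z}+c+O(z)\,.
\]
For $0<z<1$, dominated convergence in \eqref{wg} and section \ref{maximal} show that the left-hand side is
$W_{max}/(\beta^2\Lambda^{2\beta}H^{2\nu})$ at $\nu=1-z$ and the given $\beta$. Expanding
\eqref{wmax} gives $c=\frac1{2(\beta+1)}-\psi(\beta+2)$, with $\psi$ the digamma function.
Altogether, for $\Delta=\frac{d+3}{2}$,
\begin{equation}
W=\beta^2\Lambda^{2\beta}H^2\Big[\ln\frac{\gamma}{\pi H}+1-\psi(\beta+2)+\frac{1}{2(\beta+1)}+o(1)\Big]\,.
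\label{logW}
\end{equation}
In particular, for $(d,\Delta)=(3,3)$,
\begin{equation}
(\pi T_{HBB})^4\simeq\frac{\Lambda^2H^2}{6}\Big[\ln\frac{\gamma}{\pi H}+\gamma_E-\frac14\Big]\,,
\qquad\text{whereas}\qquad(\pi T_{DFP})^4=\frac{3\pi^2}{128}\,\Lambda^2H^2\,.
\label{t33}
\end{equation}

Finally, consider $\gamma\to\infty$ at a fixed, not necessarily small, $p$. We follow the
causality argument of \cite{BMN}. While the exit lasts, the boundary feels it only through the
triangle $\tau\ge\tau_s$, $\tau+2/r\le\tau_e$. There $r\gtrsim\gamma$ and
$\phi=O((\Lambda/\gamma)^\beta)$, so the expansion parameter is $(\Lambda/\gamma)^\beta$ instead
of $p$. In the Ward identity $\dot\cE=-\dot J\langle\cO_\Delta\rangle$, split
$\langle\cO_\Delta\rangle$ into its DFP value and the response to the departure of $J$ from
\eqref{laplace}. The first part does work $O(1/\gamma)$. The second is the linear response of
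AdS, up to relative corrections that vanish as $\gamma\to\infty$. Its leading contribution to the
work is therefore the one computed at small $p$.

For $\nu\ge1$ this work diverges, so $T_{HBB}\gg\Lambda$ and the leading terms of \eqref{fast}
and \eqref{logW} hold at every $H/\Lambda$ for which the DFP exists. For $\nu<1$ it vanishes, and
the final energy density tends to that of the DFP. The latter has a regular expansion in $p^2$, so
\eqref{tmax} is also obtained if the sudden limit is taken before $p\to0$.

\section{Reheating in $\cN=2^*$ gauge theory}\label{n2}

The $\cN=2^*$ theory \cite{PW} is $SU(N)$ $\cN=4$ Yang--Mills theory deformed by
$m\,\cO_3+m^2\,\cO_2$. After the Weyl transformation to flat space the two sources are $ma$ and
$m^2a^2$. Primary operators of different dimensions are orthogonal, so only $\cO_3$ contributes
to the energy at order $m^2$.

At this order holography is not needed. In any conformal theory a weak source $J$ deposits the
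energy density \cite{DS}
\begin{equation}
\cE=\frac1\pi\int_0^\infty\frac{d\omega}{\omega}\ \rho(\omega)\,\big|\widehat{\dot J}(\omega)\big|^2\,,
\label{spectral}
\end{equation}
where $\rho$ is the imaginary part of the retarded two-point function at zero momentum.
Eq.~\eqref{muf} is the case $\rho=\pi d\,C\,\omega^{2\nu}/(2\kappa^2)$.

The operator $\cO_3$ belongs to the $\cN=4$ stress tensor multiplet, whose two-point functions
do not depend on the coupling \cite{GK}. Its normalization is fixed by supersymmetry, because
$m$ is the scalar of a background vector multiplet coupled to a conserved current. We may
therefore compute $\rho$ in the free theory. There $\cO_3$ is the mass term of $N^2-1$ Dirac
fermions, and
\begin{equation}
\rho(\omega)=(N^2-1)\,\frac{\omega^2}{8\pi}\,.
\end{equation}
Hence $\cE=(N^2-1)\,W/(8\pi^2)$ for any exit, with $W$ evaluated at $\nu=\beta=1$ and
$\Lambda=m$. Inserting \eqref{logW} gives \eqref{n2energy}.

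The rank and the coupling affect the temperature only through the equation of state of the
$\cN=4$ plasma. Write it as $\cE=\frac{\pi^2}{2}(N^2-1)\,\xi\,T^4$, where $\xi\to1$ at weak
coupling and $\xi\to\frac34$ in the supergravity limit. Then
\begin{equation}
(\pi T_{HBB})^4\simeq\frac{m^2H^2}{4\,\xi}\,\Big[\ln\frac{\gamma}{\pi H}+\gamma_E-\frac14\Big]\,.
\end{equation}
So this theory has no maximal reheating temperature. The finite-$N$ and finite-coupling
corrections asked about in \cite{B2} reduce, at leading order in $m/H$, to the single
equilibrium number $\xi$.

\section{Reheating in the cascading gauge theory}\label{cascade}

For $H\gg\Lambda$ the preferred DFP of the $SU(N+M)\times SU(N)$ cascading gauge theory
\cite{KS} is chirally symmetric \cite{B3}. Such states are described by the five-dimensional
Lagrangian of Klebanov and Tseytlin, eqs.~(3.11)--(3.14) of \cite{KT}. In the normalization of
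\eqref{action}, and with their field $T$ renamed $\phi$, it reads
\begin{equation}
\begin{split}
&R-\frac12e^{-\Phi-4f-6q}(\nabla\phi)^2-30(\nabla q)^2-20(\nabla f)^2-\frac12(\nabla\Phi)^2\\
&\quad-4e^{-8q}\big(e^{-12f}-6e^{-2f}\big)-\frac12P^2e^{\Phi+4f-14q}-\frac12(4+P\phi)^2e^{-20q}\,.
\end{split}
\label{ktaction}
\end{equation}
At $P=0$ it has a unit-radius $AdS_5$ solution with vanishing scalars. We expand in $P$ about
this solution, as in the high-temperature expansion of \cite{GHKT}, with $H$ as the reference
scale.

The field $\phi$ is sourced at order $P$. The fields $q$, $f$ and $\Phi$ are sourced at order
$P^2$ and enter the Einstein equations at order $P^4$. To order $P^2$ the metric is therefore
governed by \eqref{action} with $d=3$ and
\begin{equation}
U=4P\phi+\frac12P^2\,.
\end{equation}
The scalar equation $\Box\phi=4P$ is solved by $P\ln r$, which describes the running of the
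couplings. A fixed strong coupling scale means that $\phi\to P\ln(\bar r/H)$ near the boundary,
where $\bar r=r/a$ is the radial coordinate of the cosmological frame. The five-form flux is then
$4+P\phi=P^2\ln(\bar r/\Lambda)$, with
\begin{equation}
P^2=\frac4\ell\,,\qquad\ell\equiv\ln\frac H\Lambda\gg1\,.
\label{pl}
\end{equation}
The precise definition of $\Lambda$ does not matter at leading order in $1/\ell$. Thus
\begin{equation}
\phi=P\ln\frac rH+\chi\,,\qquad\Box\chi=0\,,\qquad\lim_{r\to\infty}\chi=J=-P\ln a\,.
\end{equation}

Now define $\mu=\cM-\frac P3\,r^4\phi$. At order $P^2$, \eqref{dM} gives
\begin{equation}
\mu'=\frac{r^5}{6}\,\chi'^2\,,\qquad\dot\mu=\frac{r^3}{3}\,\dot\chi\,\big(\dot\chi+r^2\chi'\big)\,.
\end{equation}
These are the equations \eqref{dmu} with $d=3$ and $\nu=2$. The computation of section
\ref{energy} therefore applies with $C=\frac1{24}$ and $\dot J=-P\,a\cH$. The slow decay
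$\dot J\sim1/\tau$ in the far past makes $\widehat{\dot J}$ logarithmic at small $\omega$, which is
harmless in $W$. Using \eqref{pl} we obtain \eqref{kt}. The resulting temperature has
$|\ln(T_{HBB}/H)|\sim\ln\ell\ll\ell$, so the final black brane lies within the range of the same
expansion.

Fast exits follow from \eqref{powerW} with $\beta\Lambda^\beta$ replaced by $P$. For the profile
\eqref{profile}, with $\gamma\gg H$ and $\ln(\gamma/H)\ll\ell$,
\begin{equation}
(\pi T_{HBB})^4\simeq\frac{\zeta(3)}{\pi^2}\ \frac{\gamma^2H^2}{\ln\frac H\Lambda}\,.
\end{equation}

The entropy formula \eqref{sformula} also applies, with $\epsilon=P^{1/2}$. Near the horizon
$(\nabla\phi)^2=O(1)$ and $\Box=O(1/\epsilon)$, so $q$, $f$ and $\Phi$ are $O(\epsilon)$ and remain
negligible compared with $\phi=O(\epsilon^{1/2})$. In de Sitter space
$|\del^{5/2}J|=P\,\Gamma(\frac52)\,(aH)^{5/2}$, which gives
\begin{equation}
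(\pi T_{DFP})^4=\frac{3\pi^2}{128}\ \frac{H^4}{\ln\frac H\Lambda}\,.
\label{ktdfp}
\end{equation}

This differs from the estimate $T_{DFP}\sim H\ell^{-11/12}$ of \cite{B2}. Eq.~\eqref{ktdfp} does
reproduce the power $\ell^{-3/4}$ quoted for $s_{ent}/H^3$ in \cite{B3,B2}, but for the combination
$\kappa^2s_{ent}/H^3$. In our units $1/\kappa^2\propto M^4\ell^2$ counts the degrees of freedom at
the scale $H$. It multiplies both $s_{ent}$ and $s_{eq}$, and so cancels from $T_{DFP}$. Keeping the
factor $\ell^2$ in $s_{eq}$ alone yields the exponent $\frac13(\frac34+2)=\frac{11}{12}$. The result
\eqref{kt} was derived from the energy and is independent of this comparison.

\end{document}
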